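\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\cpx}[1]{\|#1\|}
\newcommand{\eps}{\varepsilon}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\E}{\mathbb{E}}

\title{Integer complexity: Instability and rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cpx{n}$ denote the fewest ones from which $n$ can be built by addition
and multiplication. Altman and Zelinsky showed that the rule
$\cpx{3n}=\cpx{n}+3$ becomes valid after $n$ has been tripled often enough.
Altman asked whether the size and the duration of its failures are bounded.

We show that neither is. There is a $c>0$ such that
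$\cpx{3n}\le\cpx{n}-c\log n$ infinitely often, which is the largest possible
order, and there are $x^{1-o(1)}$ unstable numbers up to $x$. This follows from
the existence of many \emph{rigid} numbers $N$. These satisfy
$\cpx{N+r}=\cpx{N}+\cpx{r}$ for all $r\le N^c$, while numbers such as $N-1$ and
$\lceil N/3\rceil$ are more complex than $N$ by a constant factor.

As applications, we show that Guy's proposed identity $\cpx{p}=1+\cpx{p-1}$
fails by a constant factor for infinitely many primes $p$, and that only the
obvious inequalities hold between the complexities of two linear forms.
\end{abstract}

\maketitle

\section{Introduction}

Consider the expressions for a natural number $n$ that use only the constant
$1$, addition, multiplication and parentheses. The \emph{integer complexity}
$\cpx{n}$ is the fewest ones that such an expression can contain. Thus
\[13=(1+1)(1+1)(1+1+1)+1\]
shows that $\cpx{13}\le8$, and in fact equality holds. The subject goes back to
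Mahler and Popken \cite{MP} and was popularized by Guy \cite{Guy}. The basic
estimates, found in \cite{Guy}, are
\begin{equation}\label{basic}
c_0\log n\le\cpx{n}\le c_1\log n\quad(n>1),\qquad
c_0=\frac{3}{\log3},\quad c_1=\frac{3}{\log2}.
\end{equation}
Here $c_0=2.730\ldots$ and $c_1=4.328\ldots$. Konyagin and Oganesyan \cite{KO}
recently improved the lower constant for almost all $n$.

The lower bound is attained at the powers of $3$, which suggests that tripling
a number should cost exactly three more ones. This can fail: $\cpx{107}=16$ but
$\cpx{321}=18$. Call $n$ \emph{stable} if $\cpx{3^kn}=\cpx{n}+3k$ for all
$k\ge0$. Altman and Zelinsky \cite{AZ} proved that for every $n$ some $3^kn$ is
stable. There are then two measures of how unstable a number is.

\begin{defn}
The \emph{stabilization length} $K(n)$ is the least $k\ge0$ such that $3^kn$ is
stable. The \emph{instability} of $n$ is
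\[\Delta(n)=\max_{k\ge0}\bigl(\cpx{n}+3k-\cpx{3^kn}\bigr).\]
\end{defn}

Altman \cite{Alg} proved that both functions are computable, and asked
\cite[Section~2.4]{Alg} whether they can be arbitrarily large. The best examples
he found have $K(n)\ge5$ or $\Delta(n)\ge4$, and he noted that no reliable way
of producing unstable numbers was known. In this paper we answer his question.

\begin{thm}[Instability theorem]\label{instab}
For every $\eps>0$ there is a $c>0$ such that the following hold for all large
$x$.
\begin{enumerate}
\item For each integer $d$ with $2\le d\le x^c$, at least $x^{1-\eps}$ numbers
$n\le x$ satisfy
\[\cpx{dn}\le\cpx{n}-c\log x.\]
\item At least $x^{1-\eps}$ numbers $n\le x$ have both $K(n)\ge c\log x$ and
$\Delta(n)\ge c\log x$.
\end{enumerate}
\end{thm}

By \eqref{basic} we have $\Delta(n)\le(c_1-c_0)\log n$ for $n>1$. So the theorem
determines the maximal order of the instability:
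\[\max_{n\le x}\Delta(n)\asymp\log x.\]
It also shows that there are $x^{1-o(1)}$ unstable numbers up to $x$. We do not
prove a matching upper bound for $K(n)$, and Altman's further question about the
natural density of the unstable numbers remains open.

\subsection{Rigid numbers}

We deduce Theorem~\ref{instab} from the existence of numbers near which the
complexity function can be described closely.

\begin{defn}\label{rigiddef}
Let $H\ge2$. An integer $N>H$ is \emph{$H$-rigid} if it has no prime factor
$\le H$ and has the following two properties.
\begin{enumerate}
\item For every integer $r$ with $1\le r\le H$,
\[\cpx{N+r}=\cpx{N}+\cpx{r}.\]
\item Let $a,b,d$ be integers with $1\le a,d\le H$, $|b|\le H$ and
$d\mid aN+b$. If $b/d$ is not a nonnegative integer, then
\[\left\|\frac{aN+b}{d}\right\|\ge\cpx{N}+10\log H.\]
\end{enumerate}
\end{defn}

So just to the right of a rigid number, the graph of the complexity function is
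a translate of its own initial segment. On the other hand, a cheap expression
for $N$ does not carry over to $N-1$ or to $\lceil N/3\rceil$.

\begin{thm}[Rigidity theorem]\label{main}
Let $0<\theta\le10^{-7}$. For all large $x$, the interval $[x,2x)$ contains at
least $x^{1-1001\theta}$ integers that are $x^\theta$-rigid.
\end{thm}

We have not tried to optimize the constants.

\subsection{The method: Expressions with a hole}

Identities such as $\cpx{3^k+1}=3k+1$ can be proved by classifying the numbers
whose \emph{defect} $\cpx{n}-3\log_3n$ lies below a fixed bound \cite{AZ,WO}.
The numbers needed for Theorem~\ref{instab} have defect of order $\log n$, and
no such classification is available for them. Counting is not enough either.
If $N$ runs over a thin set of cheap numbers, then $\lceil N/3\rceil$ runs over
an equally thin set, which could just as well consist of cheap numbers.

Instead we cut an expression for $n$ at one node. This writes $n=Qm+r$, where
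$m$ is the value of the node and $QX+r$ is computed by the rest of the
expression, with a hole $X$ in place of the node. In Section~\ref{seccount} we
show that cheap numbers $m$ and cheap forms $QX+r$ obey the same exponential
tail bound. Hence the number of \emph{pairs} of a form and a number with small
total cost is itself small.

Our rigid numbers are multiples of primes $q\equiv1\pmod{3^j}$, which makes
them slightly cheaper than typical numbers. Suppose that many of the numbers
$(N+1)/3$ were about as cheap. The resulting pairs would be so dense, in the
set of all pairs, that many different forms would share the same $m$. Then many
of the values $3Qm+3r-1$ would be divisible by one of our primes at once. Since
$3r-1\ne0$, these conditions turn out to be nearly independent, and a sieve
shows that too few $m$ satisfy them.

\subsection{Applications to earlier questions}

\subsubsection{Guy's questions on primes}

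Guy \cite{Guy} asked whether every prime $p$ satisfies
\begin{gather*}
\cpx{p}=1+\cpx{p-1},\qquad
\cpx{2p}=\min\{2+\cpx{p},\,1+\cpx{2p-1}\},\\
3+\cpx{p}\le1+\cpx{3p-1}.
\end{gather*}
Computer searches have produced counterexamples \cite{AL1,Latvia}; the least
one to the first identity is $p=353942783$. As far as we know, it had not been
shown that any of the three fails infinitely often. The cases $d=1,2,3$ of the
next theorem show that each does, and by a constant factor.

\begin{thm}[Prime theorem]\label{primes}
Fix an integer $d\ge1$ and $\eps>0$. There is a $c>0$ such that, for all large
$x$, at least $x^{1-\eps}$ primes $p\le x$ have the following property. For every
integer $b$ with $1\le b\le x^c$,
\[\cpx{dp}+c\log x\le\cpx{dp-b},\]
and if $d\ge2$ then also $\cpx{dp-b}\le\cpx{p}-c\log x$.
\end{thm}

When $d=1$, every shortest expression for such a prime is a sum of two terms
that both exceed $p^c$. Algorithms for $\cpx{n}$ rely on upper bounds for the
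smaller summand, such as $2n^{0.585}$ \cite{Latvia}. The theorem shows that no
bound of the form $n^{o(1)}$ is valid.

\subsubsection{Inequalities between linear forms}

For fixed integers $a\ge1$ and $b\ge0$ we plainly have
$\cpx{an+b}\le\cpx{n}+O(1)$. There are no other inequalities of this kind, even
with an error of $o(\log n)$.

\begin{thm}[Linear forms theorem]\label{forms}
Let $L_1,L_2\in\mathbb{Z}[X]$ have degree $1$ and positive leading coefficients.
Unless $L_2=aL_1+b$ for some integers $a\ge1$ and $b\ge0$, we have
\[\limsup_{n\to\infty}\frac{\cpx{L_2(n)}-\cpx{L_1(n)}}{\log n}>0.\]
\end{thm}

For example, Arias de Reyna and van de Lune \cite[Conjecture~1]{AL1} conjectured
that $\cpx{n-1}-\cpx{n}$ is unbounded. That much follows from \cite{WO} by
taking $n=3^k$; Theorem~\ref{forms} gives the true maximal order, $\log n$. In
particular, allowing a single subtraction can shorten the best expression for a
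number by a constant factor.

\subsection{Structure of the paper}

Section~\ref{secprelim} collects the tools we quote and proves a sieve lemma.
Section~\ref{seccount} counts cheap numbers and cheap forms.
Section~\ref{secmain} proves Theorem~\ref{main}, and Section~\ref{secapp}
derives Theorems~\ref{instab}, \ref{primes} and~\ref{forms}.

\section{Preliminaries}\label{secprelim}

Logarithms are natural. We write $\tau$ for the divisor function and use the
bound $\tau(n)=n^{o(1)}$ freely. By \eqref{basic}, adding an integer in $[0,J]$,
where $J\ge2$, raises the complexity by at most $c_1\log J$.

\subsection{Complexity, forms and spines}

Besides \eqref{basic}, we quote one result on integer complexity.

\begin{thm}[\cite{KO}]\label{KOthm}
For all $n$ outside a set of density zero, $\cpx{n}>3.06\log_3n$.
\end{thm}

\begin{defn}
For integers $Q\ge1$ and $r\ge0$, let $\cpx{QX+r}$ be the fewest ones in an
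expression for the polynomial $QX+r$ that uses $1$, $+$, $\cdot$ and exactly one
occurrence of $X$.
\end{defn}

This is a variant of the digit cost $D(b,r)$ of \cite{AL2}. Substituting for $X$
gives
\begin{equation}\label{subst}
\cpx{Qm+r}\le\cpx{QX+r}+\cpx{m},\qquad c_0\log(Q+r)\le\cpx{QX+r}+1.
\end{equation}

\begin{defn}
Regard an expression for $n$ as a binary tree. Its \emph{spine} is the path from
the root to a leaf that always moves to a child of largest value, with ties
broken in some fixed way. Replacing the subtree at a node of the spine by $X$
gives an expression for a polynomial $QX+r$. We call $Q$ the \emph{slope} and
$r$ the \emph{offset} of the node.
\end{defn}

If the node has value $m$, then $n=Qm+r$. The root has $(Q,r)=(1,0)$. Suppose we
move down the spine from a node whose other child has value $v$. Then $(Q,r)$
becomes $(Qv,r)$ if the node is a product, and $(Q,r+Qv)$ if it is a sum.

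\subsection{Some analytic preliminaries}

We use the following standard results.

\begin{prop}\label{tools}
\leavevmode
\begin{enumerate}
\item \textup{(Large sieve, dual form; \cite[Chapter~27]{Dav}.)} If the real
numbers $\xi$ are $\delta$-separated modulo $1$ and $I$ is a set of consecutive
integers, then
\[\sum_{m\in I}\Bigl|\sum_\xi b_\xi e^{2\pi i\xi m}\Bigr|^2
\ll(|I|+\delta^{-1})\sum_\xi|b_\xi|^2.\]
\item \textup{(\cite{Gal2}.)} If $z$ is large and $D\le z^{1/100}$ is a power of
$3$, the number of primes $q\equiv1\pmod D$ in $[z,2z)$ is $\asymp z/(D\log z)$.
\item \textup{(Bombieri--Vinogradov and Vaughan; \cite[Chapter~28]{Dav}.)} We have
\[\sum_{f\le x^{1/3}}\max_{(a,f)=1}\max_{y\le x}
\Bigl|\psi(y;f,a)-\frac{y}{\varphi(f)}\Bigr|\ll\frac{x}{\log^3x}\]
and
\[\sum_{h\le x^{1/6}}\ \sum_{\substack{\chi\bmod h\\ \text{primitive}}}
\max_{y\le x}|\psi(y,\chi)|\ll x\log^4x.\]
\item \textup{(Linear sieve; \cite[Section~12.1]{FI}.)} Let $z$ be large and let
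$\Pi$ be a product of distinct odd primes less than $z$. Let $w\ge0$ be a
finitely supported function on the integers, let $Y\ge0$, and for $f\mid\Pi$
write $\sum_{f\mid N}w(N)=Y/\varphi(f)+E_f$. Then, with an absolute $c_2>0$,
\[\sum_{(N,\Pi)=1}w(N)\ge\frac{c_2Y}{\log z}-\sum_{f\mid\Pi,\ f\le z^3}|E_f|.\]
\end{enumerate}
\end{prop}

The next lemma is a classical argument of Erd\H{o}s on products of consecutive
integers.

\begin{lem}\label{erdos}
For integers $n\ge1$ and $J\ge2$ there is a $j$ with $0\le j<J$ and
$\tau(n+j)\le J^3\,2^{\log(n+J)/\log J}$.
\end{lem}

\begin{proof}
For each prime $p\le J$, discard one of $n,\dots,n+J-1$ whose $p$-adic valuation
is largest. At least $J/3$ numbers remain, and at most $\lfloor J/p^i\rfloor$ of
them are divisible by $p^i$. So the product of their $J$-smooth parts divides
$J!$, and one of these parts is at most $J^3$. The corresponding cofactor has at
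most $\log(n+J)/\log J$ prime factors, counted with multiplicity.
\end{proof}

\subsection{A sieve for linear forms}

The following lemma combines the double counting behind Gallagher's larger sieve
\cite{Gal1} with a moment estimate from the large sieve.

\begin{lem}\label{sieve}
Let $z>2$ and let $\cQ$ be a set of primes in $[z,2z)$. Let $\cL$ be a set of
$P\ge1$ pairwise non-proportional polynomials $AX+B\in\mathbb{Z}[X]$ with
\[1\le A\le z^{200},\qquad|B|\le z^{200},\qquad\gcd(A,B)<z.\]
Put $V=\max(1/P,z^{-9/10})$. By removing $O(z^{9/10})$ primes from $\cQ$ one can
obtain a set $\cQ'$ with the following property.

Let $k\ge1$ be an integer, let $\mu\ge(2z)^{2k}$, and let $\lambda>0$ satisfy
$\lambda\ge2|\cQ|/z$. Then there are only $O_k(\mu(V/\lambda^2)^k)$ integers
$m\in[\mu,2\mu)$ such that, for at least $\lambda P$ of the $L\in\cL$, the value
$L(m)$ has a prime factor in $\cQ'$.
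\end{lem}

\begin{proof}
For $q\in\cQ$ let $F_q(m)=P^{-1}\#\{L\in\cL:q\mid L(m)\}$. Each $L$ has at most
one root modulo $q$, so $\sum_{m\bmod q}F_q(m)\le1$. Two different members of
$\cL$ can share a root modulo $q$ only if $q$ divides their determinant. This
determinant is nonzero and at most $2z^{400}$ in absolute value, so it has at
most $400$ such divisors. Counting ordered pairs of forms gives
\begin{equation}\label{pairs}
\sum_{q\in\cQ}\ \sum_{m\bmod q}F_q(m)\bigl(F_q(m)-1/P\bigr)\le400,
\end{equation}
and every term is nonnegative.

Remove each $q$ for which $\max F_q\ge2\sqrt V$. Since $\sqrt V\ge1/P$, such a
prime contributes at least $2V$ to \eqref{pairs}. So at most
$200/V\le200z^{9/10}$ primes are removed.

Let $\E$ denote the mean over a period, and put $f_q=F_q-\E F_q$ for $q\in\cQ'$.
Then $|f_q|\le2\sqrt V$, and by \eqref{pairs},
\[\sum_{q\in\cQ'}\E f_q^2\le\frac1z\Bigl(400+\frac{|\cQ|}{P}\Bigr)\ll V.\]
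The $f_q$ are independent, by the Chinese remainder theorem. Let
$S=\sum_{q\in\cQ'}f_q$ and expand $\E S^{2k}$. Terms in which some prime occurs
exactly once vanish. The other terms with exactly $j$ distinct primes contribute
$O_k(V^j\cdot V^{k-j})$. Hence $\E S^{2k}\ll_kV^k$.

The function $S^k$ is a trigonometric polynomial whose frequencies are rationals
with denominators at most $(2z)^k$. So Proposition~\ref{tools}(1) gives
\[\sum_{\mu\le m<2\mu}S(m)^{2k}\ll\bigl(\mu+(2z)^{2k}\bigr)\E S^{2k}\ll_k\mu V^k.\]
Each $m$ that we wish to count has $S(m)\ge\lambda-|\cQ|/z\ge\lambda/2$, and the
lemma follows.
\end{proof}

\section{Counting cheap numbers and cheap forms}\label{seccount}

For real $y\ge1$ and $t$, let $A(y,t)$ be the number of integers $n\in[y,2y)$
with $\cpx{n}\le t$.

\begin{defn}
A pair $(\gamma,\sigma)$ of nonnegative reals is \emph{attainable} if for every
$\eps>0$ there are arbitrarily large $y$ with
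\begin{equation}\label{attain}
A\bigl(y,(\gamma+\eps)\log y\bigr)\ge y^{1-\sigma-\eps}.
\end{equation}
\end{defn}

The attainable pairs form a closed set. The pair $(c_1,0)$ is attainable by
\eqref{basic}, and $(c_0,1)$ is attainable because of the powers of $3$. If
$(\gamma,\sigma)$ is attainable and $\sigma>1$, then so is $(\gamma,1)$.

\subsection{Cheap numbers}

We first pass from arbitrarily large $y$ to all large $y$, by approximate
supermultiplicativity.

\begin{prop}\label{scales}
If $(\gamma,\sigma)$ is attainable and $\eps>0$, then \eqref{attain} holds for
all large $y$.
\end{prop}

\begin{proof}
Let $y$ be large, put $L=\log y$, and consider the numbers counted by $A(y,t)$.
Shift each by Lemma~\ref{erdos}, with $J=\lceil e^{\sqrt L}\rceil$. We obtain at
least $A(y,t)/J$ numbers in $[y,3y)$, each with complexity at most
$t+O(\sqrt L)$ and with $e^{O(\sqrt L)}$ divisors. Multiply these in pairs. As
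$\tau(ab)\le\tau(a)\tau(b)$, each product arises in at most $e^{O(\sqrt L)}$
ways. So for some $y'\in[y^2,8y^2]$,
\[A\bigl(y',2t+O(\sqrt L)\bigr)\ge A(y,t)^2e^{-O(\sqrt L)}.\]

Start from a large $y_0$ satisfying \eqref{attain}, and iterate to get
$y_0,y_1,\dots$. At the $i$th step the ratio $t/\log y$ rises, and the ratio
$\log A(y,t)/\log y$ falls, by at most $O((2^i\log y_0)^{-1/2})$. These errors
have sum less than $\eps$ if $y_0$ is large. Thus every $y_i$ satisfies
\eqref{attain} with $2\eps$ in place of $\eps$.

Now let $y$ be any large number, and assume as we may that $\eps$ is small.
Choose $i$ with $y^{\eps/3}\le y_i\le y^\eps$, and let $k\le3/\eps$ be the
largest integer with $(2y_i)^k\le y$. Products of $k$ of the numbers found in
$[y_i,2y_i)$ lie in $[y^{1-2\eps},y)$. Multiply each product by the power of $2$
that moves it into $[y,2y)$. This costs $O(\eps\log y)$ ones, and each result
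arises in $y^{o(1)}$ ways. Hence \eqref{attain} holds with $O(\eps)$ in place of
$\eps$, which suffices.
\end{proof}

The next result uses the familiar procedure of repeatedly subtracting a small
number and dividing (compare \cite{AL2,KO}). Here the divisor is chosen from a
large set at each step.

\begin{prop}\label{cover}
Let $(\gamma,\sigma)$ be attainable and let $\gamma'>\gamma+c_1\sigma$. Then
there is an $\eta>0$ such that all but $O(x^{1-\eta})$ numbers $n\le x$ satisfy
$\cpx{n}\le\gamma'\log x$.
\end{prop}

\begin{proof}
By \eqref{basic} we may assume $\sigma<1$. Fix $\eps>0$ and an integer $k\ge5$
such that
\[\sigma+3\eps<1,\qquad\gamma+c_1\sigma+14\eps+4c_1/k\le\gamma'.\]
Let $x$ be large, and put $y=x^{1/k}$ and $J=\lfloor y^{\sigma+3\eps}\rfloor$.
By Proposition~\ref{scales} there is a set $M\subset[y,2y)$ of at least
$y^{1-\sigma-\eps}$ numbers of complexity at most $(\gamma+\eps)\log y$. Define
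\[R(n)=\#\{(m,j):m\in M,\ 0\le j<J,\ m\mid n-j\},\qquad
\nu=\sum_{m\in M}\frac Jm.\]
Then $\nu\ge J|M|/(2y)\gg y^{2\eps}$.

Let $m,m'\in M$ have greatest common divisor $g$. At most $J(J/g+1)$ pairs
$(j,j')$ are congruent modulo $g$, and each determines one class of $n$ modulo
$mm'/g$. Also $\sum_{m'<2y}\gcd(m,m')\le2y\tau(m)$. Therefore, for $Z\ge y^5$,
\[\sum_{n\le Z}(R(n)-\nu)^2
\le ZJ\sum_{m,m'\in M}\frac{\gcd(m,m')}{mm'}+O(y^4)\ll Z\nu y^\eps.\]
So $R(n)\ge\nu/2$ for all but $O(Zy^{-\eps})$ numbers $n\le Z$.

Put $w=(\gamma+\eps)\log y+c_1\log J$, and let $E_i$ be the set of $n\le y^i$ with
$\cpx{n}>iw+4c_1\log y$. Then $E_4$ is empty. Let $i\ge4$ and $n\in E_{i+1}$, so
that $n>y^4$. Every pair $(m,j)$ counted by $R(n)$ gives $n=mn'+j$ with
$1\le n'\le y^i$ and $\cpx{n}\le\cpx{n'}+w$. Thus $n'\in E_i$. There are
$J|M||E_i|\le2y\nu|E_i|$ triples $(m,j,n')$, and so
\[|E_{i+1}|\le O(y^{i+1-\eps})+4y|E_i|.\]
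By induction $|E_k|\ll xy^{-\eps}$. Finally $kw+4c_1\log y\le\gamma'\log x$.
\end{proof}

\begin{defn}
Let $C$ be the least number such that $(C,0)$ is attainable, and let
\[\kappa=\inf\Bigl\{\frac{\sigma}{C-\gamma}:
(\gamma,\sigma)\text{ attainable},\ \gamma<C\Bigr\}.\]
\end{defn}

We do not need the values of these constants, only the following bounds.

\begin{prop}\label{consts}
We have $c_0+0.054<C\le5/(2\log2)$ and $1/c_1\le\kappa<\infty$.
\end{prop}

\begin{proof}
Proposition~\ref{cover}, applied to $(C,0)$, together with Theorem~\ref{KOthm}
gives $C\ge3.06/\log3$. Horner's rule in base $2$ gives
$\cpx{n}\le2\log_2n+s_2(n)$, where $s_2(n)$ is the binary digit sum. At least
half of the numbers in $[2^j,2^{j+1})$ have $s_2(n)\le j/2+1$, so
$C\le5/(2\log2)$.

The pair $(c_0,1)$ shows that $\kappa$ is finite. Proposition~\ref{cover} shows
that $C\le\gamma+c_1\sigma$ for every attainable pair, so $\kappa\ge1/c_1$.
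\end{proof}

\begin{prop}\label{numbers}
For every $\eps>0$, uniformly in $y\ge1$ and real $t$,
\[A(y,t)\ll_\eps y^{1+\eps}e^{\kappa(t-C\log y)}.\]
\end{prop}

\begin{proof}
This is trivial if $t\ge C\log y$, if $t<c_0\log y$, or if $y$ is bounded. If it
fails, there is therefore a sequence with $y\to\infty$ and
$t/\log y\to\gamma\in[c_0,C]$ along which
\[A(y,t)\ge y^{1+\eps-\kappa(C-\gamma)-o(1)}.\]
Since $A(y,t)\le2y$, the number $\sigma=\kappa(C-\gamma)-\eps$ is nonnegative.
So $\gamma<C$ and $(\gamma,\sigma)$ is attainable, contrary to the definition of
$\kappa$.
\end{proof}

\subsection{Cheap forms}

Let $B(y,u)$ be the number of pairs $(Q,r)$ with $y\le Q<2y$ and
$\cpx{QX+r}\le u$. The key fact is that $B$ obeys the same bound as $A$, with the
same $\kappa$, even when $u>C\log y$. The idea is to evaluate the forms on a set
so sparse that their values rarely coincide, and so cheap that nothing is lost
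by its sparseness.

\begin{prop}\label{formcount}
For every $\eps>0$, uniformly in $y\ge1$ and $u\ge0$,
\[B(y,u)\ll_\eps y\,e^{\kappa(u-C\log y)+\eps u}.\]
\end{prop}

\begin{proof}
We may assume that $\eps<1$, that $B=B(y,u)$ is positive, and that $u$ is large.
The symbol $o(1)$ refers to $u\to\infty$ with $\eps$ fixed. Put $R=e^u$. By
\eqref{subst}, every pair counted by $B$ has $Q+r\le R$. Thus $y\le R$ and
$B\le R^2$.

Fix an attainable pair $(\gamma,\sigma)$ with $\gamma<C$, $0<\sigma\le1$ and
\[\sigma-\kappa(C-\gamma)\le\eps\sigma/5,\]
and put $Z=R^{4/\sigma}$. By Proposition~\ref{scales} there is a set
$M\subset[Z,2Z)$ of $Z^{1-\sigma+o(1)}$ numbers of complexity at most
$(\gamma+o(1))\log Z$. By Proposition~\ref{cover} there is a set
$U\subset[RZ,2RZ)$ of at least $RZ/2$ numbers of complexity at most
$(C+o(1))\log(RZ)$.

Consider the $T=B|M||U|$ quadruples $(Q,r,m,k)$ with $(Q,r)$ counted by $B$,
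$m\in M$ and $k\in U$. We count the pairs of quadruples with
\[Qmk+r=Q'm'k'+r'.\]
By the divisor bound, at most $TR^{o(1)}$ of these pairs have $r=r'$. Suppose
$r\ne r'$, and fix everything except $k$ and $k'$. If there is a solution, then
$g=\gcd(Qm,Q'm')$ divides $r-r'$, so $g\le R$. Moreover $k$ lies in a single
class modulo $Q'm'/g\ge yZ/R$, and $k$ determines $k'$. This leaves at most
$R^2/y+1\le2R^2$ solutions. The pairs with $r\ne r'$ therefore number at most
\[2B^2|M|^2R^2\le4TR^3|M|/Z=TR^{-1+o(1)}.\]
By the Cauchy--Schwarz inequality, $Qmk+r$ takes at least $TR^{-o(1)}$ values.

These values lie in $[yRZ^2,9yRZ^2)$ and have complexity at most
\[u+\gamma\log Z+C\log(RZ)+o(u).\]
Applying Proposition~\ref{numbers} on four dyadic intervals, we find that
\[B\,Z^{1-\sigma}\,RZ\le
yRZ^2\,e^{\kappa(u-C\log y)}\,Z^{-\kappa(C-\gamma)}R^{o(1)}.\]
Since $Z^{\sigma-\kappa(C-\gamma)}\le e^{4\eps u/5}$, this proves the proposition.
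\end{proof}

\section{Proving the main theorem}\label{secmain}

Fix $0<\theta\le10^{-7}$ and let $x$ be large. Implied constants may depend on
$\theta$, and $o(1)$ refers to $x\to\infty$. Put
\[H=x^\theta,\qquad z=x^{1/100},\qquad t=C\log x-40\log H,\]
and let $D$ be the largest power of $3$ with $D\le H^{1000}$. Then
$D\le z^{1/100}$ and $H\le z^{10^{-5}}$.

\begin{defn}
Let $\cQ$ be the set of primes $q\equiv1\pmod D$ in $[z,2z)$. Let $\cN$ be the set
of integers in $[x,2x)$ that have a prime factor in $\cQ$ and no prime factor
less than $z$.
\end{defn}

By Proposition~\ref{tools}(2) we have $|\cQ|\asymp z/(D\log z)$. Counting
products of a member of $\cQ$ with one other prime gives
\begin{equation}\label{sizeN}
|\cN|\gg\frac{x}{D\log^2x}.
\end{equation}
Most members of $\cN$ are cheap.

\begin{prop}\label{cheap}
For some $\eta>0$, all but $O(x^{1-\eta}/D)$ members $N$ of $\cN$ satisfy
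$\cpx{N}\le t-10\log H$.
\end{prop}

\begin{proof}
Write $N=(Dk_1+1)k_2$ with $k_1\le2z/D$ and $k_2\le2x/z$. Apply
Proposition~\ref{cover}, with $\gamma'=C+\theta$, in each of these two ranges.
Apart from $O(x^{1-\eta}/D)$ pairs $(k_1,k_2)$, we get
\begin{align*}
\cpx{N}&\le c_0\log D+1+(C+\theta)\log(4x/D)\\
&\le C\log x-(C-c_0)\log D+\log H+O(1).
\end{align*}
By Proposition~\ref{consts}, $(C-c_0)\log D\ge54\log H-O(1)$.
\end{proof}

We come to the central step. A cheap expression for a number related to $N$ must
nearly always reveal the relation, through one of its offsets.

\begin{prop}\label{offset}
The following holds for all large $x$. Let $a,b,d$ be integers with
$1\le a,d\le H$ and $|b|\le H$. Call $N\in\cN$ \emph{exceptional} if
$n=(aN+b)/d$ is an integer and has an expression with at most $t$ ones in which
no node of the spine has offset $b/d$. Then fewer than $x/(DH^4)$ numbers are
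exceptional.
\end{prop}

\begin{proof}
Suppose not, and choose such an expression for each exceptional $N$. Note that
$x/(2H)\le n\le3Hx$. All estimates below are uniform in $a,b,d$.

\smallskip
\emph{Step 1: Cutting the expressions.}
Put $Y=z^{1/4}$. Take the first node of the spine whose slope and offset satisfy
$Q\ge Y$ or $r\ge Y^3$, and let $m$ be its value. Such a node exists, because
$Q+r=n$ at the leaf, and it is not the root. Its parent has slope less than $Y$
and offset less than $Y^3$, and so has value $m'\ge n/(2Y)$. There are two cases.
\begin{itemize}
\item \emph{Product type.} The parent is a product. Then $Q\ge Y$, $r<Y^3$ and
$m\ge\sqrt{m'}$.
\item \emph{Sum type.} The parent is a sum. Then $Q<Y$, $r\ge Y^3$ and
$m\ge m'/2$.
\end{itemize}
In both cases $n/4\le Qm\le n$. Define
\[L(X)=dQX+(dr-b),\qquad\text{so that}\qquad L(m)=aN.\]
By hypothesis $dr-b\ne0$. In product type $|dr-b|<z$, and in sum type $dQ<z$. So
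the greatest common divisor $g$ of the coefficients of $L$ is less than $z$. As
$g\mid aN$ and $N$ has no prime factor less than $z$, we conclude that $g\mid a$.

Let $s$ and $u$ be the numbers of ones inside and outside the subtree at the
chosen node. Let $y$ and $\mu$ be the powers of $2$ with $y\le Q<2y$ and
$\mu\le m<2\mu$. There are only $x^{o(1)}$ possibilities for the type and for
$g,s,u,y,\mu$. Fix the most frequent one, and let $W$ be the resulting set of
pairs $(L,m)$. Different $N$ give different pairs, so
\begin{equation}\label{sizeW}
|W|\ge\frac{4x}{DH^5}.
\end{equation}
Let $\cL$ and $M$ be the projections of $W$ to its two coordinates, and put
$P=|\cL|$. The members of $\cL$ have positive leading coefficients and the same
content $g$, so they are pairwise non-proportional. Their coefficients are at
most $x^2=z^{200}$ in absolute value. We also record that
\begin{equation}\label{sizes}
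\frac{x}{32H}\le y\mu\le3Hx,\qquad
\mu\ge\begin{cases}z^{49}&\text{in product type},\\
z^{99}&\text{in sum type}.\end{cases}
\end{equation}

\smallskip
\emph{Step 2: $W$ is dense in $\cL\times M$.}
Put
\[F=y\,e^{\kappa(u-C\log y)},\qquad G=\mu\,e^{\kappa(s-C\log\mu)}.\]
Propositions~\ref{formcount} and~\ref{numbers} give $P\le Fx^{o(1)}$ and
$|M|\le Gx^{o(1)}$. Using $u+s\le t$, \eqref{sizes} and $C<3.61$, we get
\[FG\le3Hx\exp\bigl(\kappa(-40\log H+C\log(32H))\bigr)\le3xH^{1-36\kappa}.\]
Now $36\kappa\ge36/c_1>8.3$. So both $P|M|$ and $F|M|$ are at most $xH^{-7}$.
Put $\lambda=H^2/D$. By \eqref{sizeW} and $|W|\le P|M|$,
\begin{equation}\label{dense}
|W|\ge4\lambda P|M|\qquad\text{and}\qquad P\ge\lambda F.
\end{equation}
Note that $\lambda\ge z^{-1/100}$ and $\lambda\ge2|\cQ|/z$.

\smallskip
\emph{Step 3: The number of forms.}
We claim that $P\ge z^{1/5}$, that $P\le4yY^3$ in product type, and that
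$P\le z^{34}$ in sum type.

In product type, the upper bound holds because $Q<2y$ and $r<Y^3$. For the lower
bound, \eqref{sizeW} and \eqref{sizes} give
\[P\ge\frac{|W|}{2\mu}\ge\frac{y}{2DH^6}\ge\frac{Y}{4DH^6}\ge z^{1/5}.\]

In sum type, \eqref{subst} gives $u\ge3c_0\log Y-1$. Since $y<Y$ and
$3c_0-C>4.5>c_1$, we have $u-C\log y\ge c_1\log Y$. Hence
$F\ge Y^{\kappa c_1}\ge Y$, and $P\ge\lambda Y\ge z^{1/5}$ by \eqref{dense}. For
the upper bound, $s\ge c_0\log m\ge99c_0\log z$. So \eqref{subst} gives
\[c_0\log r\le t-s+1\le(100C-99c_0)\log z.\]
As $C/c_0<1.321$, this means $r\le z^{33.1}$. Together with $Q<Y$, it proves the
claim.

\smallskip
\emph{Step 4: Sieving.}
Apply Lemma~\ref{sieve} to $\cQ$ and $\cL$. The removed primes divide only
$O(xz^{-1/10})$ integers in $[x,2x)$, which is less than $|W|/2$. So at least
$|W|/2$ pairs $(L,m)\in W$ have $L(m)$ divisible by a prime of $\cQ'$.

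Let $M'$ be the set of $m$ that occur in at least $\lambda P$ of these pairs. By
\eqref{dense}, the other $m$ account for at most $|W|/4$ pairs. Hence, by
\eqref{sizeW} and \eqref{sizes},
\begin{equation}\label{lowerM}
|M'|\ge\frac{|W|}{4P}\ge\frac{y\mu}{3DH^6P}\ge\frac{y\mu}{z^{1/50}P}.
\end{equation}
On the other hand, whenever $(2z)^{2k}\le\mu$, the lemma gives
\begin{equation}\label{upperM}
|M'|\ll_k\mu\bigl(z^{1/50}\max(1/P,z^{-9/10})\bigr)^k.
\end{equation}

Suppose that we are in product type, or that $P\le z$. Then \eqref{lowerM} and
Step~3 give $|M'|\ge\mu z^{-2}$. But \eqref{upperM} with $k=20$ gives
$|M'|\ll\mu z^{-3.6}$.

Otherwise we are in sum type, with $z<P\le z^{34}$. Then \eqref{lowerM} gives
$|M'|\ge\mu z^{-35}$. But by \eqref{sizes} we may take $k=49$ in \eqref{upperM},
and this gives $|M'|\ll\mu z^{-43}$. Either way we have a contradiction.
\end{proof}

We can now prove a slightly more precise form of Theorem~\ref{main}.

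\begin{thm}\label{most}
For some $\eta>0$, all but $O(x^{1-\eta}/D)$ members of $\cN$ are $H$-rigid.
\end{thm}

\begin{proof}
Discard the exceptions to Proposition~\ref{cheap}. Discard also the numbers that
are exceptional for some triple $(a,b,d)$ in Proposition~\ref{offset}; there are
$O(H^3)$ triples, so this removes $O(x/(DH))$ numbers. Let $N$ be one that
remains. It has no prime factor $\le H$.

Offsets are nonnegative integers. So if $b/d$ is not one, then
\[\cpx{(aN+b)/d}>t\ge\cpx{N}+10\log H.\]
This is property (2) of Definition~\ref{rigiddef}.

For property (1), let $1\le r\le H$. Then
$\cpx{N+r}\le\cpx{N}+\cpx{r}\le t$. As $N$ is not exceptional for $(1,r,1)$, the
spine of a shortest expression for $N+r$ has a node with offset $r$. Take the
first such node, with slope $Q$ and value $m$, so that $Qm=N$. The offset
increased on reaching this node, and it did so by a multiple of $Q$. Thus
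$Q\le r\le H$, which forces $Q=1$ and $m=N$.

All earlier slopes are then $1$ as well. So $r$ is the sum of the summands that
hang off the spine above this node. These contain at least $\cpx{r}$ ones, and
the subtree at the node contains at least $\cpx{N}$. Hence
$\cpx{N+r}\ge\cpx{N}+\cpx{r}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Combine Theorem~\ref{most} with \eqref{sizeN} and $D\le x^{1000\theta}$.
\end{proof}

\section{Applications to instability, linear forms and primes}\label{secapp}

We keep the notation of Section~\ref{secmain}. In Theorems~\ref{instab}
and~\ref{primes} we take $\theta=\min(10^{-7},\eps/2000)$. It is enough there to
find $x^{1-1002\theta}$ suitable numbers up to $3x$, since we may then replace
$x$ by $x/3$.

\begin{proof}[Proof of Theorem~\ref{instab}]
Let $N\in[x,2x)$ be $H$-rigid and let $2\le d\le H$. As $N$ is coprime to $d$,
there is a $b$ coprime to $d$ with $1\le b<d$ and $d\mid N+b$. Put $n=(N+b)/d$.
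Then
\[\cpx{dn}\le\cpx{N}+c_1\log H,\qquad\cpx{n}\ge\cpx{N}+10\log H,\]
so $\cpx{dn}\le\cpx{n}-5\log H$. Each $n$ comes from at most $H$ values of $N$.
Part (1) now follows from Theorem~\ref{main}.

For part (2), let $d=3^j$ be the largest power of $3$ not exceeding $H$. Then
$\Delta(n)\ge5\log H$. For $0\le i<j$ we have $3^in=(N+b)/3^{j-i}$ with
$3\nmid b$. So rigidity gives
\[\cpx{3^in}\ge\cpx{N}+10\log H>\cpx{3^jn},\]
and $3^in$ is not stable. Hence $K(n)\ge j\gg\log x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{forms}]
Write $L_i=a_iX+b_i$. Take $\theta=10^{-7}$, and let $N\in[x,2x)$ be $H$-rigid
with $x$ large. We find an $n\asymp x$ with $\cpx{L_1(n)}\le\cpx{N}+O(1)$ and
$\cpx{L_2(n)}\ge\cpx{N}+10\log H$.

If $a_1\nmid a_2$, choose $n$ so that $L_1(n)=N+r$ with $0\le r<a_1$. Then
$L_2(n)=(a_2N+b)/a_1$ for a bounded integer $b$. Since $N$ is coprime to $a_1$,
we have $a_1\nmid a_2N$, and so $a_1\nmid b$. Thus property (2) of
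Definition~\ref{rigiddef} applies.

If $a_1\mid a_2$, then $L_2=aL_1+b$ for integers $a\ge1$ and $b$, and $b<0$ by
hypothesis. Choose $n$ so that $L_1(n)=jN$ with $1\le j\le a_1$. Then
$L_2(n)=ajN+b$, and property (2) applies again.
\end{proof}

\subsection{Primes near rigid numbers}

It remains to find primes among the translates of $\cN$.

\begin{prop}\label{shifted}
Fix $d\ge1$. Let $1\le r\le H$, with $r$ coprime to $d$ and $dr$ even. Then,
uniformly in $r$, there are $\gg x/(D\log^3x)$ numbers $N\in\cN$ such that
$(N+r)/d$ is a prime.
\end{prop}

\begin{proof}
Let $I$ be the interval $[(x+r)/d,(2x+r)/d)$. For each integer $n\in I$, give the
number $N=dn-r$ the weight
\[w(N)=\Lambda(n)\,\#\{q\in\cQ:q\mid N\}\ll\log x.\]
Let $\Pi$ be the product of the primes less than $z$ that do not divide $dr$.
These primes are odd. Put
\[Y=\frac xd\sum_{q\in\cQ}\frac1{q-1}\asymp\frac{x}{D\log x},\]
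and define $E_f$ as in Proposition~\ref{tools}(4). We claim that
\begin{equation}\label{level}
\sum_{f\mid\Pi,\ f\le z^3}|E_f|\ll\frac{Y}{\log^3x}.
\end{equation}

For $q\in\cQ$ and $f\mid\Pi$, the condition $qf\mid dn-r$ puts $n$ in one reduced
class modulo $qf$. Detect this class by Dirichlet characters. The characters
whose component modulo $q$ is principal contribute
\[\frac1{q-1}\Bigl(\sum_{n\in I,\ dn\equiv r\,(f)}\Lambda(n)+O(\log x)\Bigr).\]
By the first estimate of Proposition~\ref{tools}(3), these supply the main terms
$Y/\varphi(f)$, with total error $O(Y/\log^3x)$.

Every other character is induced by a primitive character of conductor
$qf'\le2z^4$, where $f'\mid f$. Passing to the primitive character changes its
sum over $I$ by $O(\log^2x)$. Each primitive character arises for only one $q$,
and with total weight at most
\[\sum_{f\le z^3}\frac1{(q-1)\varphi(f)}\ll\frac{\log x}{z}.\]
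By the second estimate of Proposition~\ref{tools}(3), these characters
contribute $O(x\log^5x/z)$ in all. Since $D\le z^{1/100}$, this proves
\eqref{level}.

By Proposition~\ref{tools}(4), the numbers $N$ coprime to $\Pi$ have total weight
$\gg Y/\log x$. Those for which $n$ is not prime contribute $O(\sqrt x\log x)$.
If $n$ is prime, then $N=dn-r$ is coprime to $dr$ as well, so $N\in\cN$ whenever
$w(N)>0$. Dividing by the largest weight gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{primes}]
We use rigidity at two scales. Put $H_0=(H/4)^\theta$. By Theorem~\ref{main} there
is an $H_0$-rigid number $N_0\in[H/4,H/2)$. Let $r=2N_0$ if $d$ is odd, and
$r=N_0$ if $d$ is even. For large $x$, this $r$ satisfies the hypotheses of
Proposition~\ref{shifted}. Moreover, for $1\le b\le H_0$,
\[\cpx{r-b}\ge\cpx{N_0}+10\log H_0\ge\cpx{r}+9\log H_0.\]

By Proposition~\ref{shifted} and Theorem~\ref{most}, there are at least
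$x^{1-1001\theta}$ primes $p\le3x$ such that $N=dp-r$ is $H$-rigid. For these,
\[\cpx{dp-b}=\cpx{N}+\cpx{r-b}\ge\cpx{N}+\cpx{r}+9\log H_0=\cpx{dp}+9\log H_0.\]
If $d\ge2$, then $r/d$ is not an integer, and so also
\[\cpx{p}\ge\cpx{N}+10\log H\ge\cpx{dp-b}+5\log H.\]
Since $\log H_0\sim\theta^2\log x$, the theorem follows.
\end{proof}

\end{document}
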